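\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\title{Linear Growth of the Global Error of Numerical ODE Solvers\\ and Quasiperiodic Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the ordinary differential equation $\dot x=f(x)$, $x\in\R^d$, Viswanath's conditioning function $E(t)$ measures the largest global error that a single step method can accumulate along a trajectory. He proved that $E(t)=O(t)$ if the trajectory falls into a normally contracting manifold whose flow is differentiably conjugate to a quasiperiodic flow.

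We prove a converse and find the exact condition. Let $V$ be any compact, connected, invariant $C^1$ manifold of a $C^1$ system. If $E(t)\le Kt$ on $V$, even just along a sequence of times, then the flow on $V$ extends to a torus action and every trajectory on $V$ is quasiperiodic. No bound $t\psi(t)$ with $\psi(t)\to\infty$ has this consequence. If $V$ is normally contracting and its flow is ergodic, then $E(t)=O(t)$ on a subset of $V$ of positive volume if and only if the flow is the image of a linear flow on a torus under a Lipschitz homeomorphism $H$ with $\norm{(DH)^{-1}}$ integrable.
\end{abstract}

\section{Introduction}

Consider the system $\dot x(t)=f(x)$, $x\in\R^d$, with $f$ continuously differentiable. Denote its flow by $\phi_t$, so that $x(t)=\phi_tx_0$. All norms are Euclidean or induced by Euclidean norms. A single step method of order $r$ and step size $h$ makes a local error of size at most $\kappa h^{r+1}$ at every step. Viswanath \cite{V1,V2} showed that the accumulation of these errors is governed by
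\begin{equation}
E(t;x_0)=\sup_{v}\Norm{\int_0^t\frac{\partial x(t)}{\partial x(s)}\,v(s)\,ds},
\label{eqn-E}
\end{equation}
where $v$ ranges over continuous functions with $\norm{v(s)}\le1$. The largest global error at time $t$ that such local errors can produce, divided by $\kappa h^r$, has upper limit $E(t;x_0)$ as $h\to0$ \cite[Corollary 6.3]{V1}.

The main application in \cite{V1}, Theorem 7.5, concerns a trajectory of a $C^{1+\epsilon}$ system which falls into a normally contracting manifold $V$. If the flow on $V$ is differentiably conjugate to a quasiperiodic flow on a torus, then $E(t)$ is linearly bounded. The proof shows that the linearization is uniformly stable. One would like to know whether other kinds of motion can be computed as accurately, and whether the differentiable conjugacy is needed.

Our answer to the first question is that they cannot. Let $V$ be a compact, connected, invariant $C^1$ manifold without boundary, and suppose only that
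\begin{equation}
\liminf_{t\to\infty}\ \frac1t\,\max_{x\in V}E(t;x)<\infty .
\label{eqn-hyp}
\end{equation}
Theorem \ref{thm-torus} says that \emph{the flow on $V$ is then a one-parameter subgroup of a continuous torus action, so that every trajectory on $V$ is quasiperiodic}. Nothing is assumed about hyperbolicity, invariant measures, or the topology of $V$. Linear growth is the exact threshold for this conclusion. If the divisor $t$ in \eqref{eqn-hyp} is replaced by $t\psi(t)$, with $\psi$ increasing to infinity however slowly, there are real analytic counterexamples.

For the second question, let $V$ be normally contracting, of dimension $n$, with an ergodic flow. Theorem \ref{thm-iff}, Corollary \ref{cor-law} and Theorem \ref{thm-basin} show that \emph{$E(t)=O(t)$ on a subset of $V$ of positive volume if and only if there is a Lipschitz homeomorphism $H:T^n\to V$ with}
\begin{equation}
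\phi_tH(\theta)=H(\theta+t\omega),\qquad \int_{T^n}\norm{DH(\theta)^{-1}}\,d\theta<\infty .
\label{eqn-conj}
\end{equation}
For $C^{1+\epsilon}$ systems, the linear bound then holds for every trajectory which falls into $V$ with asymptotic phase outside a null set. This condition is strictly weaker than the one in \cite{V1}. There are $C^\infty$ flows which satisfy it although no trajectory has a uniformly stable linearization.

Let us place these results among earlier ones. Linear error growth along hyperbolic cycles was studied by Cano and Sanz-Serna \cite{CanoS}. Later work has related global errors to Lyapunov and Sacker--Sell spectra; see \cite{CSTVV,SVV}. These papers, like \cite{V1}, deduce error bounds from dynamical assumptions. We have not found a result in the opposite direction.

The closest results in dynamics begin with a uniform bound on the derivative of the flow. Herman \cite[Chapter XIII]{Herman} conjugated torus maps with bounded derivatives of all iterates, and with totally irrational rotation vector, to translations. Arnaud and Xue \cite{AX} proved that this conjugacy is bi-Lipschitz, using an invariant density and a determinant estimate; both have counterparts in Section 3. Duvall and Sontag \cite{DS} proved that the limit sets of a flow which is nonexpansive in a strictly convex norm are tori. Under such hypotheses the flow is equicontinuous from the outset. Our hypothesis bounds only a one-sided time average of the derivative, and by Example \ref{exmp-AK} the derivative itself may be unbounded. Proving equicontinuity is therefore the main task. We obtain it from the Sobolev inequality, by an iteration of De Giorgi type that is commonly used to bound the volume of balls from below \cite{Hebey}. The step from a compact group to a torus follows Repov\v s and \v S\v cepin \cite{RS}.

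The paper has three parts. Sections 2 and 3 turn linear growth of $E(t)$ into a pointwise bound on the derivative of the flow. Sections 4 and 5 prove the converse and the exact criterion, and apply them to normally contracting manifolds. Sections 6 and 7 show that the hypotheses are needed; Table \ref{table-1} gives a summary.

\section{$E(t)$ on an Invariant Manifold}

From now on $V\subset\R^d$ is a compact, connected $C^1$ submanifold without boundary, of dimension $n\ge1$, with $\phi_tV=V$ for all $t$. Its Riemannian volume, normalized to have total mass $1$, is denoted by $m$. Unless another measure is named, ``almost every'' refers to $m$.

For $x\in V$ and real $s,t$, let $Y_x(t,s)$ be the derivative of $\phi_{t-s}|_V$ at $\phi_sx$. It maps $T_{\phi_sx}V$ onto $T_{\phi_tx}V$, and $Y_x(t,s)^*$ is its adjoint. Put
\[
J_t(x)=\abs{\det Y_x(t,0)},\qquad M(x)=\sup_{t\in\R}\norm{Y_x(t,0)} .
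\]
The function $M:V\to[1,\infty]$ is lower semicontinuous. It is the Lyapunov stability constant, in both time directions, of the linearization on $V$ started at $x$.

Let $E_V(t;x)$ be defined by \eqref{eqn-E} with $v(s)$ required to be tangent to $V$ at $\phi_sx$. Clearly $E_V\le E$.

\begin{lem}\label{lem-dual}
For $x\in V$ and $t\ge0$,
\[
E_V(t;x)=\max_{\xi}\int_0^t\norm{Y_x(t,s)^*\xi}\,ds,
\]
the maximum being over unit vectors $\xi\in T_{\phi_tx}V$. Consequently
\begin{gather}
E_V(t;x)\le\int_0^t\norm{Y_x(t,s)}\,ds\le nE_V(t;x),\label{eqn-comp}\\
E_V(t;\phi_ax)\le E_V(t+a;x)\quad\text{for } a\ge0.\label{eqn-mono}
\end{gather}
\end{lem}
\begin{proof}
Pair the integral in \eqref{eqn-E} with $\xi$. For fixed $\xi$, the best choice of $v(s)$ is the unit vector along $Y_x(t,s)^*\xi$, which is continuous in $s$. This gives the formula and \eqref{eqn-mono}. For \eqref{eqn-comp}, use $\norm{Y^*\xi}\le\norm{Y}\le\sum_i\norm{Y^*\xi_i}$ with an orthonormal basis $\xi_i$.
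\end{proof}

The same proof gives \eqref{eqn-comp} for $E$ along any trajectory, with the full derivative in place of $Y_x$ and $d$ in place of $n$.

\begin{lem}\label{lem-had}
If $a<t$ and $\xi_1,\dots,\xi_n$ is an orthonormal basis of $T_{\phi_tx}V$, then
\[
(t-a)^{n+1}\le\int_a^t\frac{J_s(x)}{J_t(x)}\,ds\ \prod_{i=1}^n\int_a^t\norm{Y_x(t,s)^*\xi_i}\,ds .
\]
\end{lem}
\begin{proof}
Since $\abs{\det Y_x(t,s)}=J_t/J_s$, Hadamard's inequality gives $1\le(J_s/J_t)\prod_i\norm{Y_x(t,s)^*\xi_i}$. Take $(n+1)$th roots, integrate over $s$, and apply H\"older's inequality.
\end{proof}

\begin{defn}
The flow on $V$ is \emph{conservative} if there is no set $W$ of positive volume whose images $\phi_kW$, $k\in\Z$, are pairwise disjoint. We call it \emph{ergodic} if it is conservative and every invariant measurable set has volume $0$ or $1$. Neither notion requires an invariant measure.
\end{defn}

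We shall compare three conditions. The first follows from \eqref{eqn-hyp}.
\begin{description}
\item[(A)] $\displaystyle\liminf_{t\to\infty}\frac1t\max_{x\in V}E_V(t;x)<\infty$.
\item[(B)] The flow on $V$ is conservative, and there is a constant $K_0$ such that
\[\limsup_{t\to\infty}E_V(t;x)/t\le K_0\quad\text{for almost every }x.\]
\item[(C)] The flow on $V$ preserves a probability measure equivalent to $m$, and there is a constant $K_1$ such that
\[\limsup_{t\to\infty}\frac1t\int_0^tM(\phi_sx)\,ds\le K_1\quad\text{for almost every }x.\]
\end{description}

\section{Linear Growth and Stability of the Linearization}

Uniform stability of the linearization implies a linear bound on $E(t)$ \cite[Theorem 5.5]{V1}. The next theorem says that stability on average is both sufficient and necessary.

\begin{thm}\label{thm-stab}
Condition (A) implies (B), and (B) is equivalent to (C). If any of them holds, then the limit
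\begin{equation}
\rho(z)=\lim_{t\to\infty}\frac1t\int_0^tJ_{-\tau}(z)\,d\tau
\label{eqn-rho}
\end{equation}
exists almost everywhere, $\mu=\rho\,m$ is an invariant probability measure equivalent to $m$, and there is a constant $K$ such that
\begin{equation}
M\le K^n\rho\quad\text{almost everywhere},\qquad \int_VM\,d\mu\le nK .
\label{eqn-key}
\end{equation}
\end{thm}

We first construct an invariant measure. Two classical facts about an invertible nonsingular map $F$ of a probability space $(V,m)$ are needed. By the theorem of Hajian and Kakutani \cite{HK}, if $F$ preserves no equivalent probability measure, then some set $W$ of positive measure has infinitely many pairwise disjoint images $F^{k_i}W$. By Hurewicz's ergodic theorem \cite[Section 2.2]{Aaronson}, if $F$ is conservative and $J_k$ is the Jacobian of $F^k$, then for every measurable $W$ the ratio
\begin{equation}
\sum_{k<N}J_k(x)1_W(F^kx)\Big/\sum_{k<N}J_k(x)
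\label{eqn-ratio}
\end{equation}
converges almost everywhere to the conditional probability of $W$ given the invariant sets. The sums start at $k=0$. The limit is positive almost everywhere on $W$.

\begin{lem}\label{lem-meas}
Under (A) or (B), the flow on $V$ preserves a probability measure equivalent to $m$.
\end{lem}
\begin{proof}
Assume (A), say $E_V(T_j;x)\le K_0T_j$ for all $x$, where $T_j\to\infty$. Lemma \ref{lem-had} with $a=-T_j$ and $t=0$ gives
\[
\frac1{T_j}\int_0^{T_j}J_{-\tau}(z)\,d\tau\ge K_0^{-n}\quad\text{for all }z\in V .
\]
The left side is the density of the probability measure $T_j^{-1}\int_0^{T_j}(\phi_\tau)_*m\,d\tau$. A weak limit $\nu$ of these measures is invariant and satisfies $\nu\ge K_0^{-n}m$. The flow preserves null sets, so the absolutely continuous part of $\nu$ is invariant too. Normalize it.

Now assume (B), and let $F=\phi_1$. It is enough to find an equivalent probability measure invariant under $F$, since its images under $\phi_t$, $0\le t\le1$, can be averaged. Suppose there is none, and take $W$ as in the theorem of Hajian and Kakutani. For each $x$, the set $\{k:F^kx\in W\}$ has infinitely many disjoint translates, and therefore has density zero.

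Fix $x\in W$ for which $E_V(t;x)=O(t)$ and \eqref{eqn-ratio} has a limit $\gamma>0$. Almost every point of $W$ qualifies. Write $\Sigma_N=\sum_{k<N}J_k(x)$. Since $J_s(x)\le CJ_{\lfloor s\rfloor}(x)$, Lemma \ref{lem-had} with $a=0$ and $t=k$ gives
\begin{equation}
J_k(x)\le C_x\Sigma_k/k,\qquad k\ge1 .
\label{eqn-Jk}
\end{equation}
Fix an integer $L>2/\gamma$. If $N$ is a multiple of $L$, then
\[
\sum_{k<N}J_k(x)1_W(F^kx)\le\Sigma_{N/L}+\frac{C_xL\Sigma_N}{N}\,\#\{0\le k<N:F^kx\in W\}
=\Sigma_{N/L}+o(\Sigma_N).
\]
Hence $\Sigma_{L^{i+1}}\le(2/\gamma)\Sigma_{L^i}$ for large $i$. It follows that $\Sigma_N/N\to0$, and then $J_k(x)\to0$ by \eqref{eqn-Jk}.

Thus there are a set $A$ of positive volume and an integer $k_0$ such that $J_k\le1/2$ on $A$ for all $k\ge k_0$. By conservativity, the first return map of $F$ to $A$ is a bijection of $A$ up to null sets. Its $k_0$th iterate agrees piecewise with maps $F^k$, $k\ge k_0$. Therefore $m(A)\le m(A)/2$, a contradiction.
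\end{proof}

\begin{lem}\label{lem-times}
Under (A) or (B) there is a constant $K$ with the following property. For almost every $z$, there are times $t_j\to\infty$ such that
\begin{equation}
\limsup_{j\to\infty}\frac1{t_j}\int_{-t_j}^s\norm{Y_z(s,\sigma)^*\eta}\,d\sigma\le K\norm{\eta}
\label{eqn-times}
\end{equation}
for every $s\in\R$ and every $\eta\in T_{\phi_sz}V$.
\end{lem}
\begin{proof}
The integral is at most $E_V(t_j+s;\phi_{-t_j}z)\norm\eta$. Under (A), take $t_j=T_j/2$, with $T_j$ and $K_0$ as in the previous proof. Then $t_j+s\le T_j$ for large $j$, and \eqref{eqn-mono} gives \eqref{eqn-times} with $K=2K_0$.

Under (B), take $K=K_0+1$. The sets $A_l=\{x:E_V(t;x)\le Kt\text{ for all }t\ge l\}$, $l=1,2,\dots$, cover almost all of $V$. By Lemma \ref{lem-meas} and Poincar\'e recurrence, almost every $z\in A_l$ has $\phi_{-t_j}z\in A_l$ for a sequence $t_j\to\infty$.
\end{proof}

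\begin{proof}[Proof of Theorem \ref{thm-stab}]
Since $\norm{Y_x(t,s)}\le M(\phi_sx)$, condition (C) implies (B) by \eqref{eqn-comp} and Poincar\'e recurrence. It remains to deduce (C) and the other assertions from either (A) or (B).

Let $\rho_0m$ be the measure given by Lemma \ref{lem-meas}. Then $J_{-\tau}(z)=\rho_0(z)/\rho_0(\phi_{-\tau}z)$ for almost every $(z,\tau)$, and $1/\rho_0$ is integrable with respect to $\rho_0m$. By Birkhoff's theorem, \eqref{eqn-rho} exists almost everywhere and equals $\rho_0$ times the conditional expectation of $1/\rho_0$ given the invariant sets. So $\mu=\rho m$ is an invariant probability measure equivalent to $m$.

Fix $z$ for which $0<\rho(z)<\infty$ and Lemma \ref{lem-times} applies. After passing to a subsequence of the $t_j$, the limit
\[
N(\xi)=\lim_{j\to\infty}\frac1{t_j}\int_{-t_j}^0\norm{Y_z(0,\sigma)^*\xi}\,d\sigma
\]
exists for all $\xi\in T_zV$, because these norms are uniformly bounded on the unit sphere. The limit is a seminorm. We have $Y_z(s,\sigma)^*=Y_z(0,\sigma)^*Y_z(s,0)^*$, and the integral from $0$ to $s$ does not affect the limit. So \eqref{eqn-times} gives
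\begin{equation}
N\bigl(Y_z(s,0)^*\eta\bigr)\le K\norm\eta\quad\text{for all } s\in\R,\ \eta\in T_{\phi_sz}V .
\label{eqn-Nup}
\end{equation}
On the other hand, Lemma \ref{lem-had} with $a=-t_j$ and $t=0$ gives $1\le\rho(z)\prod_iN(\xi_i)$ for every orthonormal basis of $T_zV$. Bounding $n-1$ of the factors by \eqref{eqn-Nup} with $s=0$, we get
\begin{equation}
\norm\xi\le K^{n-1}\rho(z)N(\xi)\quad\text{for all }\xi\in T_zV .
\label{eqn-Nlow}
\end{equation}
Together, \eqref{eqn-Nup} and \eqref{eqn-Nlow} give $\norm{Y_z(s,0)}\le K^n\rho(z)$ for all $s$. This is the first half of \eqref{eqn-key}.

By \eqref{eqn-Nlow}, $N$ is a norm. Choose a basis $\zeta_1,\dots,\zeta_n$ of $T_zV$ which maximizes the absolute determinant subject to $N(\zeta_i)=1$. By Cramer's rule, every $\xi=\sum c_i\zeta_i$ has $\abs{c_i}\le N(\xi)$. Apply this to $\xi=Y_z(s,0)^*\eta$ with $\norm\eta=1$. Then \eqref{eqn-Nup} gives
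\[
\norm{Y_z(s,\sigma)^*\eta}\le K\sum_{i=1}^n\norm{Y_z(0,\sigma)^*\zeta_i}.
\]
The supremum of the left side over $s$ and $\eta$ is $M(\phi_\sigma z)$. Therefore
\[
\limsup_{j\to\infty}\frac1{t_j}\int_{-t_j}^0M(\phi_\sigma z)\,d\sigma\le K\sum_iN(\zeta_i)=nK .
\]
Birkhoff's theorem, applied to truncations of $M$ in backward time, shows that the conditional $\mu$-expectation of $M$ given the invariant sets is at most $nK$. This proves the second half of \eqref{eqn-key}. Birkhoff's theorem in forward time now gives (C) with $K_1=nK$.
\end{proof}

\begin{cor}\label{cor-vol}
Suppose the flow on $V$ preserves a measure whose density lies between two positive constants. Then each of (A), (B), (C) is equivalent to $\sup_VM<\infty$.
\end{cor}
\begin{proof}
The Jacobians $J_t$ are uniformly bounded, so $\rho$ is bounded. By \eqref{eqn-key}, each of the three conditions makes $M$ bounded almost everywhere, and hence everywhere by lower semicontinuity. Conversely, a bound on $M$ gives (A) by \eqref{eqn-comp}.
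\end{proof}

\section{Linear Growth and Quasiperiodicity}

Let $T^k=\R^k/\Z^k$. A trajectory is \emph{quasiperiodic} if it has the form $g(t\omega)$ with $g$ continuous on some $T^k$ and $\omega\in\R^k$.

\begin{thm}\label{thm-torus}
Assume (A), (B) or (C). Then there are a continuous, effective action $(\theta,x)\mapsto g_\theta x$ of a torus $T^k$ on $V$, and a vector $\omega\in\R^k$ with rationally independent entries, such that $\phi_t=g_{t\omega}$ on $V$. In particular, every trajectory on $V$ is quasiperiodic and its closure is a torus.
\end{thm}

The bound \eqref{eqn-key} puts $M$ in $L^1(m)$, which by itself gives no continuity when $n\ge2$. The useful point is that the majorant $\rho$ is an \emph{invariant} density. To exploit this, define
\[
\Delta(x,y)=\sup_{t\in\R}\norm{\phi_tx-\phi_ty},\qquad x,y\in V .
\]
This is a metric, invariant under the flow, lower semicontinuous on $V\times V$, and at least as large as the Euclidean distance.

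\begin{lem}\label{lem-ball}
Under the assumptions of Theorem \ref{thm-torus}, there is $c>0$ such that
\[
\mu\{y:\Delta(y,x_0)\le s\}\ge cs^n\quad\text{for every }x_0\in V\text{ and }0<s\le1 .
\]
\end{lem}
\begin{proof}
Since $M\ge1$, \eqref{eqn-key} gives $m\le K^n\mu$. There is a constant $C_V$ such that every Lipschitz function $v\ge0$ on $V$ with $m\{v>0\}\le1/2$ satisfies
\begin{equation}
\int v\,dm\le C_V\,m\{v>0\}^{1/n}\int\norm{\nabla v}\,dm .
\label{eqn-sob}
\end{equation}
This follows from H\"older's inequality and the Sobolev inequality $\norm v_{n/(n-1)}\le C_V\norm{\nabla v}_1$ for functions with median zero. The latter holds on every compact, connected Riemannian manifold \cite{Hebey}, and $V$ is bi-Lipschitz equivalent to a smooth one.

Fix $x_0$ and $T>0$. Put
\[
u(y)=\max_{\abs t\le T}\norm{\phi_ty-\phi_tx_0},\qquad B_s=\{u<s\},\qquad b(s)=\mu(B_s).
\]
For each $\tau$, the function $u\circ\phi_\tau$ is Lipschitz. At any point $y$ where it is differentiable, its gradient has norm at most $\max_{\abs t\le T}\norm{Y_y(t+\tau,0)}\le M(y)$.

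Suppose $b(s)\le K^{-n}/2$, and let $v=\max(s-u,0)$. The function $v\circ\phi_\tau$ is positive exactly on $\phi_{-\tau}B_s$. By \eqref{eqn-key} and the invariance of $\mu$,
\[
m(\phi_{-\tau}B_s)\le K^nb(s)\le\tfrac12,\qquad
\int\norm{\nabla(v\circ\phi_\tau)}\,dm\le\int_{\phi_{-\tau}B_s}M\,dm\le K^nb(s).
\]
So \eqref{eqn-sob} gives
\[
\int vJ_{-\tau}\,dm=\int v\circ\phi_\tau\,dm\le C_VK^{n+1}b(s)^{1+1/n}
\]
for every $\tau$. Average over $\tau$, and use \eqref{eqn-rho} and Fatou's lemma. The result is
\[
\frac s2\,b(s/2)\le\int v\,d\mu\le C_VK^{n+1}b(s)^{1+1/n}.
\]
In terms of $q(s)=b(s)/s^n$, this reads $q(s/2)\le C_1q(s)^{1+1/n}$ with $C_1=(2K)^{n+1}C_V$.

Let $c=\min\{(2C_1)^{-n},K^{-n}/2\}$, which is independent of $T$ and $x_0$. If $q(s)\le c$ for some $s\le1$, then the inequality applies and gives $q(s/2)\le q(s)/2$. By induction $q(2^{-i}s)\to0$. But $u(y)\le C_T\norm{y-x_0}$ and $\mu\ge K^{-n}m$, so $\liminf_{s\to0}q(s)>0$. This contradiction shows that $b(s)>cs^n$ for all $s\le1$. Finally, the sets $\{u\le s\}$ decrease to $\{\Delta(\cdot,x_0)\le s\}$ as $T\to\infty$.
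\end{proof}

We use two facts about transformation groups. A compact group which acts continuously and effectively on a connected manifold, and is not a Lie group, contains a copy of the $p$-adic integers $\Z_p$ for some prime $p$; see \cite{RS,Pardon}. If $\Z_p$ acts effectively on a connected $n$-manifold, the orbit space has cohomological dimension $n+2$, and hence covering dimension at least $n+2$ \cite{Yang}. A recent preprint \cite{HS} announces that such actions never exist. We do not rely on it.

\begin{proof}[Proof of Theorem \ref{thm-torus}]
By Lemma \ref{lem-ball}, a set whose points are at mutual $\Delta$-distance greater than $2s$ has at most $c^{-1}s^{-n}$ elements. Therefore
\begin{equation}
V\text{ is covered by at most $c^{-1}s^{-n}$ closed $\Delta$-balls of radius }2s,\qquad 0<s\le 1.
\label{eqn-cover}
\end{equation}
A $\Delta$-Cauchy sequence converges in the Euclidean metric, and by lower semicontinuity it converges to the same limit in $\Delta$. So $(V,\Delta)$ is complete and totally bounded, hence compact. The identity map from $(V,\Delta)$ to $V$ is a continuous bijection, so $\Delta$ induces the usual topology. In other words, the flow is equicontinuous.

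The maps $\phi_t$ are isometries of $(V,\Delta)$. Their closure $G$ in the isometry group is a compact, connected, abelian group acting effectively on $V$. Suppose $G$ contained a copy $\Gamma$ of $\Z_p$. Give $V/\Gamma$ the metric $\min_{g\in\Gamma}\Delta(gx,y)$. The projection does not increase distances, so $V/\Gamma$ has Hausdorff dimension at most $n$ by \eqref{eqn-cover}. Covering dimension never exceeds Hausdorff dimension \cite[Chapter VII]{HW}, and this contradicts Yang's theorem.

Thus $G$ is a Lie group, and therefore a torus $T^k$. The flow is a dense one-parameter subgroup $t\mapsto t\omega$. The closure of the trajectory through $x$ is the orbit $Gx$, which is homeomorphic to a quotient group of $T^k$.
\end{proof}

A merely continuous conjugacy does not control $E(t)$. When there is a dense trajectory, the regularity which does control it can be identified exactly. Consider the following condition.
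\begin{description}
\item[(D)] There are $\omega\in\R^n$ with rationally independent entries and a Lipschitz homeomorphism $H:T^n\to V$ such that $DH(\theta):\R^n\to T_{H(\theta)}V$ is invertible for almost every $\theta$ and \eqref{eqn-conj} holds.
\end{description}

\begin{thm}\label{thm-iff}
Condition (D) holds if and only if (B) holds and some trajectory is dense in $V$.
\end{thm}
\begin{proof}
We begin with a remark on any Lipschitz conjugacy $H$. If $H$ is differentiable at $\theta$, then it is differentiable at $\theta+t\omega$ for all $t$, and
\begin{equation}
DH(\theta+t\omega)=Y_{H(\theta)}(t,0)\,DH(\theta).
\label{eqn-DH}
\end{equation}

Assume (D). Every trajectory is then dense. By the area formula, the image under $H$ of Lebesgue measure is equivalent to $m$, and it is invariant. By \eqref{eqn-DH}, $M(H(\theta))\le\operatorname{Lip}(H)\norm{DH(\theta)^{-1}}$ for almost every $\theta$. Birkhoff's theorem for the ergodic linear flow gives (C), and hence (B).

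Conversely, assume (B), and let the trajectory through $x_0$ be dense. The torus of Theorem \ref{thm-torus} then acts transitively. It acts freely because it is abelian and acts effectively. So $k=n$, and $H(\theta)=g_\theta x_0$ is a homeomorphism and a conjugacy. By unique ergodicity of the linear flow, $H$ carries Lebesgue measure to $\mu$.

Put $\delta(\theta)=\Delta(H(\theta),H(0))$. This function is continuous, even, subadditive, and positive for $\theta\ne0$. Also $\Delta(H(\theta),H(\theta'))=\delta(\theta-\theta')$. Let $\abs\theta$ denote the distance from $\theta$ to $0$ in $T^n$, and let $\delta_0>0$ be the minimum of $\delta$ on $\{\abs\theta\ge1/4\}$. If $0<\abs\theta\le1/4$ and $l=\lfloor1/(2\abs\theta)\rfloor$, then $\abs{l\theta}\ge1/4$, so $\delta(\theta)\ge\delta_0/l\ge2\delta_0\abs\theta$.

For small $s$, we may therefore regard $A_s=\{\delta\le s\}$ as a symmetric compact subset of the ball of radius $s/(2\delta_0)$ in $\R^n$. By Lemma \ref{lem-ball} its volume is at least $cs^n$. So there is $c_1>0$, independent of $s$, such that $A_s$ does not lie within distance $c_1s$ of any hyperplane through $0$. Hence the convex hull of $A_s$ contains the ball of radius $c_1s$. By Carath\'eodory's theorem, any $\theta\in\R^n$ can be written as
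\[
\theta=\sum_{i=0}^n\lambda_ia_i,\qquad a_i\in A_s,\quad\lambda_i\ge0,\quad\sum_i\lambda_i=\frac{\norm\theta}{c_1s}.
\]
Round each $\lambda_i$ down to an integer. Subadditivity gives $\delta(\theta)\le\norm\theta/c_1+\delta(\theta_s)$, where the remainder $\theta_s$ has norm $O(s)$. Letting $s\to0$, we get $\delta(\theta)\le\norm\theta/c_1$. Thus $H$ is Lipschitz.

The set where $DH$ fails to exist or is singular has an image of volume zero, by Rademacher's theorem and the area formula. Since $\mu$ is equivalent to $m$, that set is Lebesgue null. So $\{\norm{DH^{-1}}\le C\}$ has positive measure for some $C$. By ergodicity, almost every $\theta$ has $\theta+t\omega$ in this set for some $t$. Then \eqref{eqn-DH} gives $\norm{DH(\theta)^{-1}}\le CM(H(\theta))$, which is integrable by \eqref{eqn-key}.
\end{proof}

In the next corollary, no uniformity in $x$ is assumed.

\begin{cor}\label{cor-law}
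Let $Z$ be the set of $x\in V$ with $E_V(t;x)=O(t)$.
\begin{description}
\item[(i)] Suppose the flow on $V$ is ergodic. Then $m(Z)=1$ if (D) holds, and $m(Z)=0$ otherwise.
\item[(ii)] Suppose every trajectory is dense in $V$. If $Z=V$, or even if $Z$ is not meagre, then (A) and (D) hold.
\end{description}
\end{cor}
\begin{proof}
(i) Theorem \ref{thm-iff} shows that (D) implies $m(Z)=1$. Suppose $m(Z)>0$. For some $K_0$, the set $Z_0=\{x:\limsup E_V(t;x)/t\le K_0\}$ has positive volume. By \eqref{eqn-mono}, $\phi_aZ_0\subset Z_0$ for $a\ge0$. The set $\phi_{-1}Z_0\setminus Z_0$ has disjoint images under the $\phi_k$, so it is null. Hence $Z_0$ differs by a null set from the invariant set $\bigcup_{k\ge0}\phi_{-k}Z_0$, and $m(Z_0)=1$. This is (B). Ergodicity also makes almost every trajectory dense, so Theorem \ref{thm-iff} gives (D).

(ii) One of the closed sets $\{x:E_V(t;x)\le l(1+t)\text{ for all }t\ge0\}$, $l=1,2,\dots$, has an interior point. By minimality and compactness, there is $T$ such that every $y\in V$ has $\phi_{-a}y$ in this set for some $a\in[0,T]$. By \eqref{eqn-mono}, $E_V(t;y)\le l(1+T+t)$. This is (A), and (D) follows from Theorems \ref{thm-stab} and \ref{thm-iff}.
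\end{proof}

\section{Normally Contracting Manifolds}

Let $P(x)$ be the orthogonal projection onto the normal space of $V$ at $x$. The manifold $V$ is \emph{normally contracting} if
\[
\norm{P(\phi_tx)D\phi_t(x)}\le ce^{-\lambda t},\qquad x\in V,\quad t\ge0,
\]
for some $c,\lambda>0$. This says that the map induced on $\R^d/T_xV$ contracts exponentially, so it agrees with the definition in \cite{V1}.

A trajectory $x(t)$ has \emph{asymptotic phase} $p\in V$ if $\norm{x(t)-\phi_tp}$ decays exponentially. Suppose $V$ is normally contracting and
\begin{equation}
\norm{Y_x(-t,0)}\le Ce^{\lambda't},\qquad x\in V,\quad t\ge0,
\label{eqn-dom}
\end{equation}
for some $\lambda'<\lambda$. Then every trajectory which falls into $V$ has an asymptotic phase \cite[Theorem 4.1]{HPS}. In that case Theorem \ref{thm-torus} shows that, under \eqref{eqn-hyp}, all these trajectories converge to quasiperiodic ones.

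\begin{thm}\label{thm-basin}
Let $f$ be $C^{1+\epsilon}$ and let $V$ be normally contracting.
\begin{description}
\item[(i)] If the trajectory through $x_0$ has asymptotic phase $p$, then $E(t;x_0)=O(t)$ if and only if $E_V(t;p)=O(t)$.
\item[(ii)] If (D) holds, then every trajectory which falls into $V$ has an asymptotic phase. Its $E(t)$ is linearly bounded whenever the phase lies outside a fixed null subset of $V$.
\item[(iii)] Conversely, suppose the flow on $V$ is ergodic. If the phases of the trajectories with linearly bounded $E(t)$ do not form a null set, then (D) holds.
\item[(iv)] If $M$ is bounded, then $E(t)$ is linearly bounded for every trajectory which falls into $V$.
\end{description}
\end{thm}

Part (iv) contains Theorem 7.5 of \cite{V1}, since a differentiable conjugacy makes $M$ bounded. The argument of \cite{V1} goes through uniform stability, which is not available under (D). The following two lemmas replace it. The first needs only $f\in C^1$.

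\begin{lem}\label{lem-normal}
If $V$ is normally contracting, then $E_V(t;p)\le E(t;p)\le C(1+E_V(t;p))$ for $p\in V$ and $t\ge0$.
\end{lem}
\begin{proof}
Write $\Phi(t,s)=D\phi_{t-s}(\phi_sp)$ and $P_s=P(\phi_sp)$. Invariance of the tangent spaces means that $P_t\Phi(t,s)=P_t\Phi(t,s)P_s$. For $s\le t$ put $s_k=\min(s+k,t)$. Telescoping the matrices $\Phi(t,s_k)P_{s_k}\Phi(s_k,s)$ gives
\[
\Phi(t,s)P_s=P_t\Phi(t,s)+\sum_{0\le k<t-s}\Phi(t,s_{k+1})(I-P_{s_{k+1}})\,\Phi(s_{k+1},s_k)\,P_{s_k}\Phi(s_k,s).
\]
The $k$th term has norm at most $C\norm{Y_p(t,s_{k+1})}e^{-\lambda k}$, and $\norm{Y_p(t,s_{k+1})}\le C\norm{Y_p(t,s_k)}$. Adding the tangential part $\Phi(t,s)(I-P_s)$, we get
\[
\norm{\Phi(t,s)}\le ce^{-\lambda(t-s)}+C\sum_{0\le k\le t-s}e^{-\lambda k}\norm{Y_p(t,s+k)} .
\]
Integrate over $s\in[0,t]$ and use \eqref{eqn-comp}.
\end{proof}

\begin{lem}\label{lem-pert}
Let $A(t)$ and $B(t)$ be bounded, continuous matrices with $\int_0^\infty(1+t)\norm{B(t)}\,dt<\infty$. Let $\Phi(t,s)$ and $\tilde\Phi(t,s)$ be the solution operators of $\dot y=A(t)y$ and $\dot y=(A(t)+B(t))y$. Put $I(t)=\int_0^t\norm{\Phi(t,s)}\,ds$, and define $\tilde I(t)$ in the same way. If $I(t)=O(t)$, then $\tilde I(t)=O(t)$.
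\end{lem}
\begin{proof}
Since $A$ is bounded, $\norm{\Phi(t,s)}$ changes by at most a constant factor as $s$ runs over an interval of length $1$. So $\norm{\Phi(t,\tau)}\le C(1+I(t))\le C'(1+t)$ for $0\le\tau\le t$. By variation of constants,
\[
\tilde\Phi(t,s)=\Phi(t,s)+\int_s^t\Phi(t,\tau)B(\tau)\tilde\Phi(\tau,s)\,d\tau .
\]
Take norms and integrate over $s$. The function $w(t)=\tilde I(t)/(1+t)$ then satisfies
\[
w(t)\le C'+C'\int_0^t(1+\tau)\norm{B(\tau)}\,w(\tau)\,d\tau ,
\]
and Gronwall's inequality shows that it is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-basin}]
Since $Df$ is H\"older continuous on compact sets, $Df(x(t))-Df(\phi_tp)$ decays exponentially. Lemma \ref{lem-pert}, applied in both directions, shows that $E(t;x_0)=O(t)$ if and only if $E(t;p)=O(t)$. Lemma \ref{lem-normal} now gives (i). Part (iii) follows from (i) and Corollary \ref{cor-law}. If $M$ is bounded, then \eqref{eqn-dom} holds with $\lambda'=0$, and (iv) follows from (i) and \eqref{eqn-comp}.

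For (ii), it is enough to verify \eqref{eqn-dom}, because (D) implies (B). Fix $T>0$ and let $u(x)=\log\norm{Y_x(-T,0)}$. This function is continuous, and $\int u\,d\mu\le\int M\,d\mu\le nK$. For $a\in[0,T]$, cut the interval $[-t,0]$ at the points $-a-jT$ and use submultiplicativity of the norm. Averaging over $a$ gives
\[
\log\norm{Y_x(-t,0)}\le C_T+\frac1T\int_0^tu(\phi_{-s}x)\,ds .
\]
The flow is uniquely ergodic, so the right side is at most $C_T'+(nK+1)t/T$, uniformly in $x$. Take $T$ large.
\end{proof}

\section{Three Examples}

The examples are flows on tori. Each can be realized on a normally contracting manifold: embed $T^n$ in $\R^{2n}$ as a product of unit circles, and add the equations $\dot r_i=1-r_i$ for the radii near it. By Lemma \ref{lem-normal}, $E$ and $E_V$ then have the same order of growth.

\begin{exmp}\label{exmp-skew}
\emph{The linear rate in Theorem \ref{thm-torus} is optimal.} Let $\psi(t)\ge1$ increase to infinity. We use a skew product of Furstenberg's type \cite{Furstenberg}; examples of this kind with slowly growing derivatives also appear in \cite{CPR}. Choose numbers $R(q)\ge1$ with $\psi(R(q))\ge2^qq$. Take an irrational $\alpha\in(0,1)$ and integers $0<p_k<q_k$, with $q_k$ strictly increasing, such that $\epsilon_k=q_k\alpha-p_k$ satisfies $\abs{\epsilon_k}\le4^{-q_k}/R(q_k)$. A sufficiently Liouville $\alpha$ will do. With $\ell_k(\theta)=q_k\theta_1-p_k\theta_2$, consider the real analytic system on $T^3$
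\[
\dot\theta_1=\alpha,\qquad\dot\theta_2=1,\qquad\dot\theta_3=\sum_k\epsilon_k\cos2\pi\ell_k(\theta).
\]
In time $t$, the angle $\theta_3$ increases by
\[
S_t(\theta)=\frac1{2\pi}\sum_k\bigl(\sin2\pi(\ell_k(\theta)+\epsilon_kt)-\sin2\pi\ell_k(\theta)\bigr).
\]
Thus $\norm{\nabla S_t}\le C\sum_kq_k\min(1,\abs{\epsilon_k}t)$. The $k$th term is at most $2^{-q_k}$ if $t\le R(q_k)$, and at most $2^{-q_k}\psi(t)$ otherwise. Hence $\max_xE_V(t;x)\le Ct\psi(t)$.

If the flow were part of a torus action, the functions $S_t$ would be equicontinuous. They have mean zero, so they would be uniformly bounded. But $\int S_t^2\,d\theta=(2\pi^2)^{-1}\sum_k\sin^2\pi\epsilon_kt$ is unbounded, since every term of the sum has time average $1/2$.
\end{exmp}

\begin{exmp}\label{exmp-denjoy}
\emph{Some uniformity or recurrence is needed.} Let $F$ be a $C^1$ Denjoy diffeomorphism of the circle \cite[Section 12.2]{KH}, with wandering intervals $I_k=F^kI_0$ whose lengths decrease with $\abs k$. In the usual construction $F'=1$ on the invariant Cantor set, and $F'\le1$ on $I_k$ for $k\ge0$. Lift $F$ to $\R$ and put $F_s(y)=y+\chi(s)(F(y)-y)$, where $\chi$ increases smoothly from $0$ to $1$ on $[0,1]$ and is constant near the endpoints. The system $\dot s=1$, $\dot y=(\partial_sF_s)(F_s^{-1}y)$ is a $C^1$ flow on $V=T^2$ with return map $F$.

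Every orbit of $F$ eventually stays in $\{F'\le1\}$. So $\norm{Y_x(t,s)}\le C$ for $t\ge s\ge s_0(x)$, with $C$ independent of $x$. It follows that $\limsup E_V(t;x)/t\le C$ for \emph{every} $x$. Yet no trajectory is quasiperiodic, because the only minimal set is the suspended Cantor set, which is not a torus.

Thus conservativity cannot be omitted from (B), and (A) cannot be weakened to a pointwise bound. On the suspended Cantor set we may take $s_0=0$. So Theorem \ref{thm-torus} is also false for compact invariant sets which are not manifolds.
\end{exmp}

\begin{exmp}\label{exmp-AK}
\emph{Linear growth does not imply uniform stability.} We use the conjugation method of Anosov and Katok \cite{AK}. Consider smooth vector fields $f$ on $T^2$ with second component $1$. The derivative $Y_x(t,s)$ carries $f$ to $f$, and multiplies the horizontal unit vector by a number $\Lambda_x(t,s)>0$. So $\Lambda_x\le\norm{Y_x}\le C(1+\Lambda_x)$, where $C$ depends only on $\max\norm f$.

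Let $H(\theta)=(\eta(\theta),\theta_2)$ be a smooth diffeomorphism with $a=\partial\eta/\partial\theta_1>0$. Let $f_{H,\alpha}$ be the image under $H$ of the constant field $\omega=(\alpha,1)$. For this field,
\[
\Lambda_{H(\theta)}(t,s)=a(\theta+t\omega)/a(\theta+s\omega).
\]
Starting from $H_0=\mathrm{id}$, we construct $H_k$ and irrational numbers $\alpha_k$ such that
\begin{equation}
\max a_k\int_{T^2}\frac{d\theta}{a_k}<2,\qquad\min a_k\le2^{-k}.
\label{eqn-AK}
\end{equation}
Note that $\max a_k\ge1$, since $a_k$ has mean $1$. By unique ergodicity and minimality, $f_{H_k,\alpha_k}$ then has three properties:
\begin{enumerate}
\item for some $t_k>k$, $\int_0^{t_k}\Lambda_x(t_k,s)\,ds<2t_k$ for all $x$;
\item $\Lambda_x(t,0)>2^{k-1}$ for some $x$ and some $t\ge0$;
\item some finite piece of a trajectory meets every open ball of radius $2^{-k}$.
\end{enumerate}
All three persist under $C^1$-small changes of the field.

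For the inductive step, take a smooth function $\beta$ of period $1$ such that $b=1+\beta'$ is positive, $\min b<1/2$, and $\max b\int_0^1(1/b)$ is very close to $1$. A function $b$ which is constant except for one narrow dip has these properties. For a fraction $p/q$ near $\alpha_k$, put
\[
\sigma(\theta)=\bigl(\theta_1+q^{-1}\beta(q\theta_1-p\theta_2),\,\theta_2\bigr),\qquad H_{k+1}=H_k\circ\sigma .
\]
Then $a_{k+1}=(a_k\circ\sigma)\,b(q\theta_1-p\theta_2)$, so $\max a_{k+1}\le\max a_k\max b$. As $p/q\to\alpha_k$, we have $q\to\infty$ and $\sigma\to\mathrm{id}$ uniformly. Therefore
\[
\int\frac1{a_{k+1}}\to\int\frac1{a_k}\int\frac1b,\qquad\min a_{k+1}\to\min a_k\,\min b .
\]
So \eqref{eqn-AK} can be kept for $k+1$. The map $\sigma$ commutes with the linear flow of $(p/q,1)$, and hence $f_{H_{k+1},p/q}=f_{H_k,p/q}$. Choose $p/q$ close to $\alpha_k$, and then an irrational $\alpha_{k+1}$ close to $p/q$. In this way $f_{H_{k+1},\alpha_{k+1}}$ can be made as close as we wish to $f_{H_k,\alpha_k}$ in the $C^\infty$ topology.

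The fields can thus be made to converge to a $C^\infty$ field which has the three properties for every $k$. By the first it satisfies (A). By the third and Baire's theorem it has a dense trajectory. So (D) holds, and almost every trajectory has linearly bounded $E(t)$. Every forward trajectory is dense, so the second property shows that none has a uniformly stable linearization. In particular, the conjugacy in (D) has no Lipschitz inverse, and Theorem 7.5 of \cite{V1} does not apply.
\end{exmp}

\begin{table}[t]
\begin{center}
\begin{tabular}{|p{2.8in}|p{3.1in}|}
\hline
Assumption on $V$ & Consequence\\
\hline
$\max_xE_V\le Kt$ along a sequence of times & Torus action; Theorem \ref{thm-torus}. $M$ may be unbounded; Example \ref{exmp-AK}\\
\hline
The same, with a continuous positive invariant density & Equivalent to boundedness of $M$; Corollary \ref{cor-vol}\\
\hline
$\max_xE_V\le Kt\psi(t)$, with $\psi\to\infty$ & There may be no torus action; Example \ref{exmp-skew}\\
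\hline
$\limsup E_V/t\le K$ almost everywhere, conservative flow & Equivalent to (C), and gives a torus action; Theorems \ref{thm-stab} and \ref{thm-torus}\\
\hline
$\limsup E_V/t\le K$ everywhere & There may be no quasiperiodic trajectory; Example \ref{exmp-denjoy}\\
\hline
$E_V=O(t)$ on a set of positive volume, ergodic flow & Equivalent to (D); Corollary \ref{cor-law}\\
\hline
\end{tabular}
\end{center}
\caption{What linear or nearly linear growth of the conditioning function implies about the flow on $V$.}
\label{table-1}
\end{table}

\section{Three Remarks}

\begin{description}
\item[(i)] \emph{The scope of the converse.} Theorem \ref{thm-torus} uses only local errors tangent to $V$. It therefore applies to a compact, connected, regular energy surface even if the local errors are required to conserve energy. However, $E_V$ describes the worst such errors. A particular symplectic or reversible method can do better \cite{CanoS}. We have not decided whether (B) implies (A), and we have not treated attractors which are not assumed to be manifolds.

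\item[(ii)] \emph{The $\epsilon$ in $C^{1+\epsilon}$.} Sections 2 to 4 need only $f\in C^1$, but Theorem \ref{thm-basin} fails in that class. Let $\chi$ be smooth and supported in $[-1,1]$, with $\chi(0)=0$ and $\chi'(0)=1$. On the annulus $\abs r<1/e$, with angle $\theta\in[-1/2,1/2]$, consider
\[
\dot r=-r,\qquad\dot\theta=r\,\bigl\lvert\log\abs r\bigr\rvert^{-1/2}\chi(\theta/r),
\]
where $\dot\theta=0$ at $r=0$. Both partial derivatives of $\dot\theta$ tend to zero uniformly as $r\to0$, so the system is $C^1$. The circle $r=0$ is normally contracting and consists of equilibria, so $M\equiv1$. Along the trajectory $\theta=0$, $r=e^{-t-2}$, we have $\partial\theta(t)/\partial\theta(s)=\exp(2\sqrt{t+2}-2\sqrt{s+2})$. Hence $E(t)\ge ce^{2\sqrt t}$ for $t\ge1$.

\item[(iii)] \emph{Nonlinear stability is not enough.} Table 1 of \cite{V1} leaves open whether uniform stability and a uniform Lipschitz condition imply a linear bound on $E(t)$. They do not. The zero solution of $\dot y_1=y_2$, $\dot y_2=-y_1^3-y_2^3$ is asymptotically stable, by LaSalle's principle applied to $y_1^4/4+y_2^2/2$. The system is autonomous, so the stability is uniform. Its linearization is a nilpotent Jordan block, and therefore $E(t)\ge t^2/2$. This example also contradicts Theorem 6.6 of the preprint \cite{V1} as stated there. That theorem is not used in this paper.
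\end{description}

\end{document}
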